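\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp conditions for diffusive behavior]{Sharp conditions for the diffusive behavior\\ of self-interacting Wiener paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gibbs measures on Brownian increments for bounded pair potentials of arbitrary sign whose Hessian decays in time like $t^{-\alpha}$. We prove uniqueness and an invariance principle at every coupling if $\alpha>4$, and also if $\alpha=4$ and the potential is rotation invariant in dimension $d\ge2$. For $\alpha>3$ both hold below an explicit coupling, and at every coupling for almost every external force. Counterexamples show that these exponents, the restriction on the dimension and the explicit coupling are optimal.
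\end{abstract}
\maketitle

\section{Introduction}
A Brownian path which interacts with itself through a pair potential is a one-dimensional system of statistical mechanics, with time in the role of space. Its finite-volume measures are
\begin{equation}\label{eq:model}
\frac1{Z}\exp\Big(-\lambda\iint_{-T<s<t<T}W(x_t-x_s,t-s)\,ds\,dt\Big)\mu(dx),
\end{equation}
where $\mu$ is the Wiener measure on increments. One wants to know when there is a single Gibbs measure, and when the rescaled path converges to a Brownian motion. The standard long-range example is the Nelson potential
\begin{equation}\label{eq:nelson}
W(\xi,t)=-(1+|\xi|^2+t^2)^{-1},\qquad \xi\in\R^3 .
\end{equation}

Betz and Spohn \cite{BS} proved an invariance principle for potentials generated by an infrared regular boson field. Gubinelli \cite{Gu} considered general potentials with
\[
\int_0^\infty\sup_\xi|W(\xi,t)|\,dt<\infty,\qquad \sup_\xi|\nabla_\xi^2W(\xi,t)|\le C(1+t)^{-\alpha}.
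\]
He obtained a central limit theorem in two cases: when $\alpha>4$ and $\lambda$ is small, and when $\alpha>3$ and $|W|\le C(1+t)^{-\gamma}$ with $\gamma>3$. Mukherjee \cite{Mu} reached $\gamma>2$ for radial potentials, with no condition on the Hessian. Betz and Polzer \cite{BP}, extending \cite{MV}, proved an invariance principle for attractive potentials, possibly singular, under a growth condition on the partition function which fails in the massless Nelson model. For a class of attractive models which includes the latter, Polzer \cite{Po} identified the asymptotic mean square displacement. Unbounded attractive potentials can be subdiffusive \cite{BSS}, and a ballistic phase is known for some self-repelling lattice walks \cite{PSS}.

Here we determine, for each $\alpha$, what Gubinelli's two hypotheses imply. We assume nothing about the sign or the shape of $W$. Call the model \emph{diffusive} if the Gibbs measure is unique and satisfies a non-degenerate invariance principle (Sec.~\ref{sec:diff} has the full definition).
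\begin{itemize}
\item If $\alpha>4$, the model is diffusive for every $\lambda\in\R$.
\item If $\alpha=4$, the same holds for rotation invariant potentials in $d\ge2$. This covers \eqref{eq:nelson} with either sign of $\lambda$. The statement is false in $d=1$, and false without rotation invariance.
\item If $\alpha>3$, the model is diffusive when $|\lambda|\int t^2\sup_\xi|\nabla^2_\xi W|\,dt<1$. For $3<\alpha<4$ the constant $1$ cannot be increased, in any dimension.
\item If $\alpha=3$, the central limit theorem can fail for all $\lambda>0$.
\end{itemize}
Moreover, for $\alpha>3$ and any $\lambda$, the model is diffusive if $\gamma>2$. Without this condition it is diffusive for almost every value of a force pulling on the ends of the path.

The positive results come from one necessary and sufficient condition on the pressure. We add to the energy a telescoping quadratic expression, which changes only boundary terms but gives all interactions the same sign. This is possible when $\alpha>3$. The renewal expansion of \cite{MV,BP} then applies to an arbitrary potential, and an entropy estimate shows that the renewal process is positive recurrent. Interactions between increments decay like $r^{2-\alpha}$, so the range $3<\alpha\le4$ corresponds to the long-range Ising chains of \cite{Dy,FS,ACCN}. Here, however, the interaction is many-body and there are no correlation inequalities.

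\subsection*{Plan of the paper}
Sec.~\ref{sec:inc} fixes the hypotheses and Sec.~\ref{sec:gibbs} collects general facts on Gibbs measures. In Sec.~\ref{sec:uniq} we derive regeneration and uniqueness from a bound on the pressure, and in Sec.~\ref{sec:press} we verify that bound. The main results are Thms.~\ref{th:crit} and~\ref{th:main} in Sec.~\ref{sec:diff}. Sec.~\ref{sec:counter} contains the counterexamples.

\section{Increments and potentials}\label{sec:inc}
We consider continuous paths $x:\R\to\R^d$ modulo additive constants. For $I=[s,t]$ put $X_I=X_{st}=x_t-x_s$ and $\osc_I=\sup_{u,u'\in I}|X_{uu'}|$. The increments within $I$ generate $\F_I$, and those within the two complementary half-lines generate $\F_{I^c}$. A \emph{block} is an interval $[i,i+1]$ with $i\in\Z$. A \emph{window} is an interval $[s,t]$ occurring in the energy, and sets of windows of a given length are measured by their left endpoints. Relative entropy is denoted by $\Ent$. The positive constants $c,C$ may change from line to line.

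The potential $W:\R^d\times[0,\infty)\to\R$ is continuous, and $C^2$ in $\xi$. Where $\lambda$ is not displayed it is absorbed in $W$. An energy integrated over both orders of $s,t$, as in \cite{Gu}, corresponds to $W(\xi,t)+W(-\xi,-t)$. Let $w_j(t)=\sup_\xi|\nabla_\xi^jW(\xi,t)|$, with the operator norm for $j=2$. We label the hypotheses after \cite{Gu}:
\begin{itemize}
\item[\textbf{(H1)}] $\int_0^\infty w_0\,dt<\infty$;
\item[\textbf{(H2$'$)}] $\int_0^\infty(1+t)w_1\,dt<\infty$;
\item[\textbf{(H3b)}] $w_0(t)\le C(1+t)^{-\gamma}$ for some $\gamma>2$;
\item[\textbf{(H4)}] $w_2(t)\le C(1+t)^{-\alpha}$.
\end{itemize}
If $\alpha>3$, then (H1) and (H4) imply (H2$'$), by Landau's inequality $w_1\le2\sqrt{w_0w_2}$ and Cauchy--Schwarz.

\section{Gibbs measures}\label{sec:gibbs}
In this section we assume only (H1) and (H2$'$). For a compact interval $I$ let $H_I=\iint_{[s,t]\subset I}W(X_{st},t-s)\,ds\,dt$ and
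\[
V_I=\iint\big[W(X_{st},t-s)-W(X_{st}-X_{[s,t]\cap I},t-s)\big]ds\,dt,
\]
where the last integral runs over the windows which meet $I$ but are not contained in it. Given a force $h\in\R^d$, the kernel $\pi_I^h(\cdot|y)$ keeps the increments of $y$ outside $I$. It samples those in $I$ with $\mu$-density proportional to $e^{-H_I-V_I+h\cdot X_I}$. A \emph{Gibbs measure at force $h$} is a probability measure with these conditional laws. Omitting $V_I$ gives the finite-volume measure $\mu_I^h$, which is \eqref{eq:model} for $h=0$. Let $Z_n(h)$ be the partition function of $\mu^h_{[0,n]}$. Local convergence means convergence on every event of every $\F_I$.

\begin{lemma}\label{lem:basic}
\textup{(a)} Under all these measures, the conditional law of a block in the volume, given the other increments, has $\mu$-density at most $Ce^{C\osc}$. The constant depends only on $d$ and on upper bounds for $|h|$ and $\int(1+t)w_1$. Consequently, for uniformly bounded $\eta_i\ge0$,
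\begin{equation}\label{eq:exp}
\E\exp\Big(\sum_i\eta_i\osc_{[i,i+1]}\Big)\le\exp\Big(C\sum_i\eta_i\Big).
\end{equation}
\textup{(b)} The measures $\mu^h_{[-T,T]}$ as $T\to\infty$, and Gibbs measures at forces tending to $h$, have local limit points. All of these are Gibbs measures at force $h$.

\textup{(c)} The pressure $p(h)=\lim n^{-1}\log Z_n(h)$ exists and is convex, and $p(h)-|h|^2/2$ is bounded. For $I=[0,n]$ the logarithm of the density of $\pi_I^h(\cdot|y)$ is
\[
-H_I+h\cdot X_I-np(h)+o(1)(n+\osc_I),
\]
uniformly in the path and in $y$. Also, uniformly in $y$,
\begin{equation}\label{eq:mgf}
n^{-1}\log\pi^h_{[0,n]}(e^{g\cdot X_{0n}}|y)\to p(h+g)-p(h).
\end{equation}
\end{lemma}
\begin{proof}
Up to an additive constant, $H_I+V_I$ is bounded in modulus by $\osc_I\int(t+|I|)w_1$. This gives (a), where \eqref{eq:exp} follows by conditioning on one block at a time. It also gives weak compactness in $L^1$ of the densities on each $\F_I$. Discarding the windows longer than $R$ changes the energy by at most $\osc_I\int_R^\infty(t+|I|)w_1$. Hence, for bounded local $f$, the function $\pi_I^h(f|\cdot)$ is the uniform limit of its finite-volume versions, which are local. It is also continuous in $h$, uniformly in $y$. This proves (b), essentially as in \cite{Gu}.

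Cutting an interval into $k$ pieces of length $n$ changes $H$ by at most $k\int(t\wedge n)w_0=k\,o(n)$, and $|H_I|\le|I|\int w_0$. The statements on $p$ follow. The windows of length $t$ occurring in $V_I$ have measure at most $2t$, so
\[
|V_{[0,n]}|\le4\int_0^ntw_0+2\osc_{[0,n]}\int_n^\infty tw_1=o(1)(n+\osc_{[0,n]}).
\]
By \eqref{eq:exp} and Jensen's inequality the normalization of the kernel is $e^{np(h)+o(n)}$. This proves the rest of (c).
\end{proof}

We use the relative entropy approach to symmetries, cf.\ \cite{FP,FVV}. Every Gibbs measure is a mixture of extremal ones, and distinct extremal ones are mutually singular \cite[Ch.~7]{Ge}. Let $S$ be a $\mu$-preserving bijection of the increments in $I$, and let $\nu$ be Gibbs. Then $\Ent(\nu|\nu\circ S)$ is the expected change of $H_I+V_I-h\cdot X_I$ under $S$. Suppose that these entropies are bounded along a sequence $S_n$, and that on each $\F_J$ the measures $\nu\circ S_n$ eventually equal a Gibbs measure $\nu'$. Then $\nu\ll\nu'$, so $\nu=\nu'$ if both are extremal.

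\begin{proposition}\label{prop:TI}
Every Gibbs measure $\nu$ at force $h$ is translation invariant, and its velocity $\E_\nu X_{01}$ is a subgradient of $p$ at $h$. The pressure is differentiable at $h$ if and only if all these velocities coincide.
\end{proposition}
\begin{proof}
Let $\nu$ be extremal, and let $S_n$ shift the increments in $[-n,n]$ cyclically by $a\in(0,1]$. Consider the change of energy of the windows $[s,s+r]$. The integral over $s\in[-n+a,n-r]$ telescopes and is at most $2w_0(r)$. The other windows meeting $[-n,n]$ have measure at most $2r+1$. Their increments change by a bounded amount in $L^1$, by Lemma~\ref{lem:basic}(a). So the entropy is at most $\int(2w_0+C(1+r)w_1)\,dr$, and $\nu$ is invariant.

The subgradient property follows from \eqref{eq:mgf} and Jensen's inequality. Suppose that all velocities equal $v$, and let $v_g$ be a velocity at force $h+g$. Then $0\le p(h+g)-p(h)-g\cdot v\le g\cdot(v_g-v)$, and $v_g\to v$ as $g\to0$ by Lemma~\ref{lem:basic}(a),(b). The converse is clear.
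\end{proof}

\section{Uniqueness}\label{sec:uniq}
In Secs.~\ref{sec:uniq}--\ref{sec:diff} we assume (H1), and (H4) with $\alpha>3$. Fix $h$ and a Gibbs measure $\nu$ at force $h$, with velocity $v$. Put
\[
\psi(g)=p(h+g)-p(h)-g\cdot v\ge0,\qquad \bar X_{st}=X_{st}-v(t-s),
\]
and let $o_i$ be the oscillation of $\bar X$ on $[i,i+1]$. For $1\le q\le2$ consider the condition
\begin{itemize}
\item[\textbf{(P$_q$)}] $\psi(g)=O(|g|^q)$ as $g\to0$.
\end{itemize}
It always holds for $q=1$. For $q>1$ it forces $v=\nabla p(h)$, so it does not depend on the choice of $\nu$. Throughout this section we assume
\begin{itemize}
\item[\textbf{(R)}] either (P$_q$) holds for some $q>2/(\alpha-2)$, or (H3b) holds.
\end{itemize}

\subsection{A representation with positive weights}
\begin{lemma}\label{lem:pos}
There are $\F_{[i,j]}$-measurable functions $\Phi_{ij}$, indexed by integers $i<j$ and covariant under integer shifts, such that $\Phi_{ij}\ge0$ for $j-i\ge2$ and
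\begin{equation}\label{eq:rep}
\sum_{0\le i<j\le n}\Phi_{ij}=-H_{[0,n]}+h\cdot X_{0n}-np(h)+D_n-B_n .
\end{equation}
Here $|D_n|\le o(n)+\sum_i\eta_{i,n}o_i$, with bounded $\eta_{i,n}\ge0$ and $\sum_i\eta_{i,n}=o(n)$. The term $B_n\ge0$ has mean $o(n)$ under any Gibbs measure at any force.
\end{lemma}
\begin{proof}
Write $r=j-i$, and let $\iint_{ij}$ be the integral over $s<t$ with $s\in[i,i+1]$, $t\in[j-1,j]$. Under (H3b) take $\Phi_{ij}=\iint_{ij}(w_0-W)$, and add $h\cdot X_{ij}-p(h)-\int w_0$ when $r=1$. Then $B_n=0$, and $\Phi_{ij}\le Cr^{-\gamma}$ for $r\ge2$.

In the general case let
\[
\bar W(\xi,t)=W(vt+\xi,t)-W(vt,t)-\nabla W(vt,t)\cdot\xi,
\]
and put $N_{ij}=|\bar X_{ij}|+o_i+o_{j-1}$ and $T_{ij}=N_{ij}^2/r$. By (H4), the term $U_{ij}=\iint_{ij}\bar W(\bar X_{st},t-s)$ satisfies $|U_{ij}|\le Cr^{1-\alpha}T_{ij}$. With $b_r=r^{1-\alpha}$ define
\[
\Psi_{ij}=\frac{b_{r-1}-b_r}2\sum_{i<k<j}(T_{ik}+T_{kj})-b_rT_{ij},
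\]
the first term being absent for $r=1$. Since $N_{ij}\le N_{ik}+N_{kj}$, Cauchy--Schwarz gives $T_{ij}\le T_{ik}+T_{kj}$. Hence for $r\ge2$
\[
\Psi_{ij}\ge\tfrac12\big[(r-1)^{2-\alpha}-r^{2-\alpha}-r^{1-\alpha}\big]T_{ij}\ge\tfrac12(\alpha-3)r^{1-\alpha}T_{ij}.
\]
On the other hand, the coefficient of each $T_{ik}$ in the total sum telescopes:
\begin{equation}\label{eq:tele}
\sum_{0\le i<j\le n}\Psi_{ij}=-\frac12\sum_{0\le i<k\le n}(b_k+b_{n-i})T_{ik}.
\end{equation}
Take $\Phi_{ij}=A\Psi_{ij}-U_{ij}$ with $A$ large. When $r=1$ add
\[
(h-h_*)\cdot\bar X_{ij}+h\cdot v-p(h)-\int_0^\infty W(vt,t)\,dt,\qquad h_*=\int_0^\infty t\,\nabla W(vt,t)\,dt .
\]
Let $B_n$ be $-A$ times \eqref{eq:tele}. As $\E T_{ik}\le C(k-i)$, its mean is at most $C\sum_{k\le n}k^{3-\alpha}=o(n)$.

It remains to account for the affine part of $W$. Its constant term leaves an error $o(n)$. For the linear term use $\int_\R\bar X_{[s,s+t]\cap[0,n]}\,ds=t\bar X_{0n}$. That term therefore equals $h_*\cdot\bar X_{0n}$, up to the contribution of the windows which stick out of $[0,n]$. This contribution is bounded by $\sum_i\eta_{i,n}o_i$ with $\eta_{i,n}=2\int_{i\wedge(n-1-i)}^\infty tw_1\,dt$.
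\end{proof}

For an interval $I$ with integer endpoints, let $G_I$ be the measure on $\F_I$ with $\mu$-density $\exp\sum_{[i,j]\subset I}\Phi_{ij}$, and write $G_n=G_{[0,n]}$. By positivity, $G_n(e^{g\cdot\bar X_{0n}})$ is supermultiplicative in $n$. By \eqref{eq:rep} and \eqref{eq:exp} it is at most $e^{n\psi(g)+o(n)}$. Therefore
\begin{equation}\label{eq:super}
G_n(e^{g\cdot\bar X_{0n}})\le e^{n\psi(g)}\qquad\text{for all }n,g .
\end{equation}
In particular $u_n:=G_n(1)\le1$. Whenever (P$_q$) holds we have $n\psi(kn^{-1/q})\le C(1+|k|^2)$ for all $k\in\R^d$. Integrating \eqref{eq:super} against a narrow Gaussian in $k$ then gives
\begin{equation}\label{eq:gauss}
G_n\big(\exp(c\,n^{-2/q}|\bar X_{0n}|^2)\big)\le C .
\end{equation}

\subsection{An entropy estimate}
For a probability measure $\rho$ let $\cE_I(\rho)=\E_\rho\log(d\rho|_{\F_I}/dG_I)$. Jensen's inequality gives
\begin{equation}\label{eq:DV}
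\E_\rho f\le\cE_I(\rho)+\log G_I(e^f)
\end{equation}
for $\F_I$-measurable $f$. In particular $\cE_I\ge-\log u_{|I|}\ge0$.

\begin{lemma}\label{lem:apriori}
There are $\delta\in(0,1)$ and $C$ with the following property. Let $L\ge1$, let $\cE=\cE_{[0,L]}(\rho)$ be finite, and put $\phi_r=\sum_{i=0}^{L-r}\E_\rho\Phi_{i,i+r}$. Then
\begin{gather}
\sum_{i=0}^{L-n}\cE_{[i,i+n]}(\rho)\le n\cE+\sum_{r\ge2}(r\wedge n)\phi_r\qquad(n\le L),\label{eq:block}\\
\phi_r\le Cr^{-2-\delta}(L+r\cE)\qquad(r\ge2).\label{eq:apriori}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:rep}, $G_L(e^{c\sum o_i^2})\le e^{CL}$. Hence $\sum_i\E_\rho o_i^2\le C(L+\cE)$, and all quantities below are finite.

Cut $[0,L]$ at the integers of one residue class modulo $n$. Relative entropy with respect to the product measure $\mu$ is superadditive. So the sum of $\cE_I$ over the pieces is at most $\cE$ plus the sum of $\E_\rho\Phi_{ij}$ over the intervals which are cut. Drop the incomplete pieces and sum over the residues. An interval of length $r$ is cut for at most $r\wedge n$ of them, which gives \eqref{eq:block}.

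Under (H3b), \eqref{eq:apriori} is immediate. Otherwise take $\delta\le\alpha-2-2/q$, and let $m_n=\sum_i\E_\rho N_{i,i+n}^2$. Clearly $m_n\le Cn^2(L+\cE)$. By \eqref{eq:gauss}, \eqref{eq:DV} and \eqref{eq:block},
\begin{equation}\label{eq:mn}
m_n\le Cn^{2/q}\Big(L+n\cE+\sum_{r\ge2}(r\wedge n)\phi_r\Big).
\end{equation}
Let $M=\max_{n\le L}m_n/\big(n^{2/q}(L+n\cE)\big)$. The definition of $\Phi$ gives
\[
\phi_r\le Cr^{-\alpha}\Big(m_r+\sum_{k<r}m_k/k\Big)\le CMr^{-2-\delta}(L+r\cE).
\]
In \eqref{eq:mn} use this bound for $r>r_0$, and the crude bound on $m_k$ for $r\le r_0$. Since $(r\wedge n)(L+r\cE)\le r(L+n\cE)$, we find $M\le C(r_0)+Cr_0^{-\delta}M$. For large $r_0$ this bounds $M$ by a constant.
\end{proof}

Let $\nu'$ be a Gibbs measure at force $h+g$ with velocity $v'$, and put $F=g\cdot(v'-v)-\psi(g)$. As $v'-v$ is a subgradient of $\psi$ at $g$, we have $0\le F\le\psi(2g)$. Lemmas~\ref{lem:basic}(c) and~\ref{lem:pos} give $\cE_{[0,L]}(\nu')\le LF+o(L)$. Letting $L\to\infty$ in Lemma~\ref{lem:apriori} and using stationarity, we obtain
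\begin{equation}\label{eq:stat}
\cE_{[0,n]}(\nu')\le nF+C(1+n^{1-\delta}F),\qquad \E_\nu\Phi_{0r}\le Cr^{-2-\delta}\quad(r\ge2).
\end{equation}

\subsection{Regeneration}
Given the path, declare each $[i,j]$ with $j-i\ge2$ \emph{open} with probability $1-e^{-\Phi_{ij}}$, independently. An integer is a \emph{cut} if it is interior to no open interval. Under $G_n$, the path and the open intervals in $[0,n]$ have joint weight
\[
\prod_ie^{\Phi_{i,i+1}}\prod_{[i,j]\text{ open}}(e^{\Phi_{ij}}-1).
\]
This factorizes over the \emph{pieces} between consecutive cuts. Let $Q$ be the resulting measure on pieces, and $\tau$ the duration of a piece. Thus on $\{\tau=n\}$, $Q$ is the joint weight restricted to configurations with no cut in $(0,n)$.

\begin{theorem}\label{th:uniq}
Under \textup{(R)}, $Q$ is a probability measure and $\E_Q\tau^{1+\delta/3}<\infty$. The Gibbs measure at force $h$ is unique. It is the law of the stationary concatenation of independent pieces with law $Q$.
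\end{theorem}
\begin{proof}
By \eqref{eq:stat} with $g=0$, we have $c\le u_n\le1$. With $u_0=1$ and $f(z)=\sum_n Q(\tau=n)z^n$, the factorization reads $\sum_n u_nz^n=\sum_k f(z)^k$. Hence $0<1-f(z)\le(1-z)/c$ for $0<z<1$. So $Q$ has mass one and $\bar\tau:=\E_Q\tau<\infty$.

The stationary concatenation $\nu^*$ is ergodic under integer shifts, and
\begin{equation}\label{eq:cuts}
\nu^*(A;\ 0\text{ and }n\text{ are cuts})=G_n(A)/\bar\tau,\qquad A\in\F_{[0,n]}.
\end{equation}
By \eqref{eq:stat} and \eqref{eq:cuts}, any Gibbs measure $\nu'$ at force $h$ has entropy at most $C$ relative to $\nu^*$ on every $\F_{[-n,n]}$. Thus $\nu'\ll\nu^*$. Since $\nu'$ is invariant, $\nu'=\nu^*$.

For the moment bound, work in $[0,3n]$. Let $A$ be the event that $[n,2n]$ contains no cut, and let $a$ be its weight. Summing over the piece which covers $[n,2n]$ gives
\[
a\ge cn\,Q(3n/2\le\tau\le5n/2).
\]
It therefore suffices to show $a\le Cn^{-\delta/2}$, and we may assume $a\ge1/n$. The law $\rho$ of the path given $A$ then has $\cE\le\log n$, so \eqref{eq:apriori} yields $\phi_r\le Cnr^{-2-\delta/2}$.

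Let $K_{kl}$ be the sum of $\Phi_{ij}$ over the intervals having both $k$ and $l$ in their interior. Then $\E_\rho\sum_kK_{kk}\le\sum r\phi_r$ and $\E_\rho\sum_{k,l}K_{kl}\le\sum r^2\phi_r$. So, on a set $S$ of paths with $\rho(S)\ge1/2$,
\[
\sum_kK_{kk}\le Cn,\qquad\sum_{k,l}K_{kl}\le Cn^{2-\delta/2}.
\]
Given a path in $S$, the number of cuts in $[n,2n]$ has mean $\sum e^{-K_{kk}}\ge cn$. Its variance is $\sum e^{-K_{kk}-K_{ll}}(e^{K_{kl}}-1)\le\sum K_{kl}$. By Chebyshev's inequality, $A$ has conditional probability at most $Cn^{-\delta/2}$. Hence $a/2\le Cn^{-\delta/2}u_{3n}$.
\end{proof}

\section{Upper bounds on the pressure}\label{sec:press}
\begin{proposition}\label{prop:small}
If $\theta=\int_0^\infty t^2w_2\,dt<1$, then \textup{(P$_2$)} holds at every $h$.
\end{proposition}
\begin{proof}
For $f\in H^1[0,n]$, Cauchy--Schwarz gives $\iint_{s<t} w_2(t-s)|f_t-f_s|^2\le\theta\int|\dot f|^2$. Replace the path in the energy by a polygonal approximation. Its normalized increments then have a density $e^{-U}$ with $\nabla^2U\ge1-\theta$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $g\cdot X_{0n}$ by $n|g|^2/(1-\theta)$, at every force. Refining the mesh and letting $n\to\infty$ gives $\psi(g)+\psi(-g)\le|g|^2/(1-\theta)$.
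\end{proof}

The next proof exchanges parts of two independent samples, in the spirit of \cite{vdB}. The places of exchange are found by the second moment method for random coverings, cf.\ \cite{Sh}.

\begin{proposition}\label{prop:four}
If $\alpha=4$ and $p$ is differentiable at $h$, then \textup{(P$_{5/4}$)} holds.
\end{proposition}
\begin{proof}
Let $x,x'$ be independent samples of Gibbs measures at forces $h$ and $h+g$, with velocities $v,v'$. Put $\Delta=X'-X$ and $M(t)=\E|\Delta_{0t}|^2$. We will find $t_0$ such that, for $t\in t_0\mathbb N$ and $|g|\le1/t$,
\begin{equation}\label{eq:decor}
|\E\,\Delta_J\cdot\Delta_{J'}|\le M(t)/16+1
\end{equation}
whenever $J=[0,t]$ and $J'$ is a translate at distance at least $t$ from $J$.

This suffices. Splitting sixteen consecutive intervals into even and odd ones gives $M(16t)\le48M(t)+256$. Hence $t^2|v'-v|^2\le M(t)\le Ct^{3/2}$ for $t=16^jt_0\le1/|g|$. The largest such $t$ gives $\psi(g)\le g\cdot(v'-v)\le C|g|^{5/4}$.

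\emph{Cells.} Fix a small $\eps>0$ and divide time into cells $[k\ell,(k+1)\ell]$. Let $\ell\zeta_k$ be the sum of the oscillations of $\bar X$ and $\bar X'$ on the $k$th cell, both centered with $v$. By \eqref{eq:mgf} and differentiability, $\bar X_{0n}/n\to0$ in probability under $\pi^h_{[0,n]}(\cdot|y)$, uniformly in $y$. Divide a cell into a large fixed number of parts and apply \eqref{eq:exp} within each. This shows that its oscillation divided by $\ell$ also tends to $0$, and all exponential moments of this ratio stay bounded. So we can fix $\ell$ such that, for all small $g$, the conditional mean of $e^{\zeta_k/\eps}$ given the other cells is at most $e$. Below, $C$ does not depend on $\eps$ or $\ell$.

Let $t=n\ell$ with $n$ large. By Chebyshev's inequality the event
\[
E=\Big\{\sum_{-m\le k<m}\zeta_k\le4\eps m\ \text{ for all }m\ge n\Big\}
\]
has probability at least $1-Ce^{-2n}$. Its complement contributes at most $Ct^2e^{-n}\le1$ to \eqref{eq:decor}.

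Let $\cG$ be generated by the increments of both paths outside $\Lambda=[-t,2t]$, and by the \emph{unordered} pair of the two paths on each cell of $\Lambda$. Then $E$, $\zeta_k$, $\Delta_{J'}$ and $X+X'$ are $\cG$-measurable. We condition on $\cG$ and work on $E$. What remains random is the assignment $\sigma\in\{\pm\}^{3n}$ of the two members of each pair to $x$ and $x'$. By the Gibbs property its energy is
\[
\iint\big[\bar W(\bar X_{su},u-s)+\bar W(\bar X'_{su},u-s)\big]ds\,du-g\cdot X'_\Lambda ,
\]
up to terms independent of $\sigma$.

\emph{Long windows.} A window of length $r\ge(n-1)\ell$ which meets $\Lambda$ has $|\bar X|,|\bar X'|\le C\eps r$. A change of $\sigma$ alters these increments by at most $C\eps t$. So the energy of all these windows, together with the force term, varies with $\sigma$ by at most
\[
C\int_{t/2}^\infty r\cdot\eps r^{-3}\cdot\eps t\,dr+C\eps t|g|\le C\eps .
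\]

\emph{Short windows.} Measure time in cells. Let $\mathcal U_{ij}$ be the energy of the windows which start in cell $i$ and end in cell $j-1$. It is symmetric in the two paths, and independent of $\sigma$ if $r=j-i=1$. For $r\ge3$ it is bounded in modulus by $\kappa_{ij}=Cr^{-4}(\sum_{i\le k<j}\zeta_k)^2$. For $r=2$ the same holds with a constant depending on $\ell$. Given $\sigma$, open each $[i,j]\subset[-3n,3n]$ with $2\le r\le n$ independently, with probability $1-e^{\mathcal U_{ij}-\kappa_{ij}}\le1-e^{-2\kappa_{ij}}$. In the joint weight, the short windows then contribute $\prod_{\rm open}(e^{\kappa_{ij}-\mathcal U_{ij}}-1)$.

Suppose that both $[-n,0]$ and $[n,2n]$ contain cuts. Exchange the two paths between the leftmost cut of each. This involution preserves the product, reverses $\Delta_J$, and changes the total weight by a factor at most $e^{C\eps}$. If the cuts exist with probability at least $1-\eta$ for every $\sigma$, it follows that
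\begin{equation}\label{eq:swap}
|\E[\Delta_J|\cG]|\le(C\eps+\eta)\,\E[\,|\Delta_J|\,|\cG].
\end{equation}

\emph{Existence of cuts.} The intervals in $[-3n,3n]$ on which the mean of $\zeta$ exceeds $48\eps$ cover a length at most $n/2$, as one sees from a subcover of multiplicity two. So at least $n/2$ integers of $[-n,0]$ are interior to none of them. An interval with such an integer in its interior has $2\kappa_{ij}\le\beta r^{-2}$ for $r\ge3$, where $\beta=C\eps^2$, and $2\kappa_{ij}\le C_\ell$ for $r=2$.

Raise the opening probabilities to those given by these bounds, and let $Z$ count the cuts among these integers. For two of them at distance $m\ge1$, the joint probability of being cuts is at most $(n/m)^\beta$ times the product of the probabilities. Thus
\[
\frac{\E Z^2}{(\E Z)^2}\le1+\frac2n\,e^{C_\ell}n^{\beta}+\frac4n\sum_{m=1}^n\big((n/m)^\beta-1\big)\le1+o(1)+C\beta .
\]
The same holds in $[n,2n]$, so $\eta\le o(1)+C\eps^2$. For small $\eps$ and large $n$, \eqref{eq:swap} and Cauchy--Schwarz give \eqref{eq:decor}.
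\end{proof}

The last proposition is a Mermin--Wagner statement; see \cite{Si} for spin chains.

\begin{proposition}\label{prop:MW}
If $\alpha=4$, $d\ge2$ and $W$ depends on $\xi$ only through $|\xi|$, then $p$ is differentiable at $0$.
\end{proposition}
\begin{proof}
Let $\nu$ be extremal at force $0$, and fix a coordinate plane. Let $S_n$ rotate the increments of each block in this plane. The angle is $\pi$ on $[-n,n]$, vanishes outside $[-2n,2n]$, and changes by at most $\pi/n$ from block to block. We bound the sum of the expected energy changes under $S_n$ and $S_n^{-1}$.

For a window of length $r$, let $O$ be the sum of the oscillations of the blocks it meets. Then $\E O^2\le C(1+r)^2$. Also $|\nabla W(\xi,r)|\le w_2(r)|\xi|$.

If $r\le n$, rotate the window back by the angle of its first block. The remaining angles are at most $\omega=C(1+r)/n$. So the two new increments satisfy $|X^\pm-X|\le\omega O$ and $|X^++X^--2X|\le\omega^2O$. The two changes of energy add up to at most $2w_2\omega^2O^2$, whose mean is at most $Cn^{-2}$. The affected windows with $r\le n$ fill an area at most $5n^2$.

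If $r>n$, the increment changes by at most $Cn$ in $L^2$, so the energy changes by at most $Cr^{-3}n$ in mean. These windows contribute at most $C\int_n^\infty r\cdot r^{-3}n\,dr\le C$.

Both entropies are nonnegative, so both are bounded. Hence $\nu$ is invariant under the rotation by $\pi$ in every coordinate plane, and its velocity is zero. Now apply Prop.~\ref{prop:TI}.
\end{proof}

\section{Diffusive behavior}\label{sec:diff}
We say that the model is \emph{diffusive at force $h$} if there are $v\in\R^d$ and a positive definite matrix $\Sigma$ such that:
\begin{itemize}
\item[(D1)] there is exactly one Gibbs measure $\nu$, and $\mu^h_{[-T,T]}\to\nu$ locally;
\item[(D2)] under $\nu$, the process $\eps^{1/2}(X_{0,t/\eps}-vt/\eps)$ converges in law in $C([0,\infty),\R^d)$, as $\eps\to0$, to a Brownian motion with covariance $\Sigma$, and its second moments converge;
\item[(D3)] $p(h+g)=p(h)+v\cdot g+\frac12g\cdot\Sigma g+o(|g|^2)$.
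\end{itemize}

\begin{theorem}\label{th:crit}
Assume \textup{(H1)}, and \textup{(H4)} with $\alpha>3$. The model is diffusive at $h$ if and only if \textup{(P$_q$)} holds for some $q>2/(\alpha-2)$. This is always the case under \textup{(H3b)}. For $\alpha=4$, diffusivity is equivalent to uniqueness of the Gibbs measure, and also to differentiability of $p$ at $h$.
\end{theorem}
\begin{proof}
Clearly (D3) implies (P$_2$). The last assertion follows from the first by Props.~\ref{prop:TI} and~\ref{prop:four}. So we must show that (R) implies diffusivity. Property (D1) follows from Thm.~\ref{th:uniq} and Lemma~\ref{lem:basic}(b). Let $Y=\bar X_{0\tau}$ be the displacement of a piece.

\emph{Step 1: improving the exponent.} Keep $\Phi$ and $\delta$ fixed. Suppose that (P$_q$) holds for some $q\in[1,2]$, and put $s=\min(2,q(1+\delta/4))$. We claim that $\E_Q|Y|^s<\infty$ and that (P$_s$) holds.

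By \eqref{eq:gauss}, $Q(\tau=n,\,|Y|>yn^{1/q})\le Ce^{-cy^2}$. Hence, by Thm.~\ref{th:uniq},
\[
\E_Q|Y|^s\le C+\E_Q\big(\tau^{1/q}\log(e\tau)\big)^s<\infty .
\]
Since $\E_\nu\bar X_{0n}=0$, the law of large numbers gives $\E_QY=0$. Sums of $n$ independent copies of $Y$ therefore have $s$th moment $O(n)$ \cite{BE}, and by Doob's inequality so does their running maximum. The two incomplete pieces at the ends of $[0,n]$ are tight by stationarity. So $n^{-1/s}\bar X_{0n}$ is tight under $\nu$.

Suppose that (P$_s$) fails. Let $g_j$ maximize $\psi(g)/|g|^s$ over $1/j\le|g|\le1$. The maxima tend to infinity, so $g_j\to0$. For fixed $K\ge1$ and large $j$ we have $\psi(Kg_j)\le K^2\psi(g_j)$. Put $n=\lceil1/\psi(g_j)\rceil$ and $f_j=g_j\cdot\bar X_{0n}$. Then $n|g_j|^s\to0$, so $f_j\to0$ in $\nu$-probability. By \eqref{eq:cuts}, $G_n\le\bar\tau\nu$, and by \eqref{eq:super}, $G_n(e^{2Kf_j})\le e^{8K^2}$. Hence $\limsup G_n(e^{Kf_j})\le1$.

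Now let $\nu_j$ be Gibbs at force $h+g_j$. It has $nF\le n\psi(2g_j)\le8$, so $\cE_{[0,n]}(\nu_j)\le C$ by \eqref{eq:stat}. Also $\E_{\nu_j}f_j=n(F+\psi(g_j))\ge1$. Then \eqref{eq:DV} gives $K\le C$ for every $K$, which is absurd. This proves the claim. Finitely many applications give (P$_2$) and $\E_Q|Y|^2<\infty$.

\emph{Step 2: the invariance principle.} Let $\Sigma=\E_Q[Y\otimes Y]/\bar\tau$. It is positive definite, because $Y$ has a positive density on $\{\tau=1\}$. Donsker's theorem for the displacements and the law of large numbers for the durations give convergence of the finite-dimensional distributions.

For tightness, note that in the stationary concatenation the intervals are still independently open given the path, with probabilities $1-e^{-\Phi_{ij}}$. To see this, condition on the last cut $a\le-L$, the first cut $b\ge L$, and everything outside $[a,b]$. The configuration in $[a,b]$ has the joint weight of $G_{[a,b]}$, restricted to an event which does not involve the intervals contained in $[-L,L]$.

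Let $K_k=\sum_{i<k<j}\Phi_{ij}$. Interpolating between \eqref{eq:stat} and the bound $\|\Phi_{0r}\|_{L^2(\nu)}\le C$, which follows from Lemma~\ref{lem:basic}(a), we see that $K_0\in L^{1+\eta}(\nu)$ for some $\eta>0$. Let $A=\{|\bar X_{0n}|>y\sqrt n\}$. By \eqref{eq:cuts}, and \eqref{eq:gauss} with $q=2$,
\[
\nu(A)\le\nu(K_0+K_n>cy^2/2)+e^{cy^2/2}G_n(A)\le Cy^{-2-2\eta}.
\]
Together with Lemma~\ref{lem:basic}(a), this gives $\E_\nu|\bar X_{0t}|^{2+\eta}\le Ct^{1+\eta/2}$ for all $t>0$. Kolmogorov's criterion and uniform integrability complete the proof of (D2).

\emph{Step 3: the pressure.} Let $Z=g\cdot Y-\psi(g)\tau$. For $0<z<1$, the factorization and \eqref{eq:super} show that $\sum_m(\E_Q[z^\tau e^Z])^m$ is finite. So $\E_Qe^Z\le1$, that is, $\bar\tau\psi(g)\ge\E_Q[e^Z-1-Z]$. Fatou's lemma gives $\liminf_{\eps\to0}\eps^{-2}\psi(\eps k)\ge\frac12k\cdot\Sigma k$ for $k\in\R^d$.

Conversely, take $g=k/\sqrt n$, so that $nF$ is bounded. By \eqref{eq:DV} and \eqref{eq:stat},
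\[
n\psi(g)\le C+o(1)+\log G_n(e^{g\cdot\bar X_{0n}}).
\]
Since $G_n\le\bar\tau\nu$ and $G_n(e^{2g\cdot\bar X_{0n}})$ is bounded, (D2) yields $\limsup n\psi(k/\sqrt n)\le C+\frac12k\cdot\Sigma k$, with $C$ independent of $k$. Replace $k$ by large multiples of itself, and use that $\psi$ increases along rays. We obtain $\eps^{-2}\psi(\eps k)\to\frac12k\cdot\Sigma k$. By convexity the convergence is locally uniform, which is (D3).
\end{proof}

\begin{theorem}\label{th:main}
Let $W$ satisfy \textup{(H1)}, and \textup{(H4)} with $\alpha>3$, and let $\lambda\in\R$. The model with potential $\lambda W$ is diffusive
\begin{itemize}
\item[(a)] at every force, if $\alpha>4$ or if \textup{(H3b)} holds;
\item[(b)] at force $0$, if $\alpha=4$, $d\ge2$ and $W$ is radial;
\item[(c)] at every force, if $|\lambda|\int_0^\infty t^2w_2(t)\,dt<1$;
\item[(d)] at Lebesgue-almost every force, with no further condition.
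\end{itemize}
In these cases, if $W$ is radial and $h=0$, then $v=0$ and $\Sigma$ is a multiple of the identity.
\end{theorem}
\begin{proof}
Apply Thm.~\ref{th:crit}. For $\alpha>4$ the trivial bound (P$_1$) is enough. Cases (b) and (c) are Props.~\ref{prop:MW} and~\ref{prop:small}. For (d), Alexandrov's theorem states that a convex function on $\R^d$ has a second order expansion almost everywhere, and at such points (P$_2$) holds. The last assertion follows from (D3) and symmetry.
\end{proof}

\section{Counterexamples}\label{sec:counter}
In this section $h=0$, $\mu_n=\mu^0_{[0,n]}$ and $o_i=\osc_{[i,i+1]}$. Fix a smooth nondecreasing function $\Theta$ on $[0,\infty)$ which equals $u^2/2$ for $u\le2$, is eventually constant, and has $|\Theta''|\le1$. The Hessian of $\Theta(|\xi|)$ has norm at most one.

\subsection{The exponent 3}
\begin{theorem}
Let $W(\xi,t)=-(1+t)^{-3/2}\Theta\big(|\xi|(1+t)^{-3/4}\big)$. It satisfies \textup{(H1)}, \textup{(H2$'$)}, and \textup{(H4)} with $\alpha=3$. For every $\lambda>0$ and every Gibbs measure $\nu$ of $\lambda W$,
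\[
\limsup_{t\to\infty}\nu(|X_{0t}|>t^{3/4})\ge1/4 .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(c), $\Ent(\nu|\mu_n)=o(n)$ on $\F_{[0,n]}$. Add a constant drift $\pm u$ to the path. The two resulting measures have nonnegative entropy relative to $\mu_n$. Adding these entropies, using the Cameron--Martin formula and letting $n\to\infty$, we get $|u|^2+\lambda\int_0^\infty D(t)\,dt\ge0$, where
\[
D(t)=\E_\nu[W(X_{0t}+ut,t)+W(X_{0t}-ut,t)-2W(X_{0t},t)].
\]
The second difference is always at most $|u|^2t^2(1+t)^{-3}$. It equals minus this quantity if $t\le|u|^{-4}$ and $|X_{0t}|\le t^{3/4}$. The times $t>|u|^{-4}$ contribute at most $4\int_{|u|^{-4}}^\infty w_0\le C|u|^2$. If the assertion failed, we would have $\int D\le|u|^2(C-c\log(1/|u|))$. This is a contradiction for small $u$.
\end{proof}

\subsection{Exponents between 3 and 4}
\begin{theorem}
Let $d\ge1$, $3<\alpha<4$ and $\theta>1$. There is a radial potential satisfying \textup{(H1)}, \textup{(H4)} and $\int t^2w_2\,dt<\theta$, such that for every Gibbs measure $\nu$ and every $\eps>0$,
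\[
\limsup_{t\to\infty}\nu(|X_{0t}|>t^{1-\eps})>0 .
\]
\end{theorem}
\begin{proof}
Fix $\theta'\in(1,\theta)$, $\beta\in(\alpha-3,1)$ and $\kappa\in(1,1/\beta)$, and put $c_0=(\theta'-1)/4$. Choose $s_0,a_0\in(0,1)$ with $\theta'(s_0\sup\Theta+\Theta(a_0))\le c_0/4$. For a large $L$ and $k\ge0$ define
\begin{gather*}
s_k=s_0(1+2^{-k})/2,\qquad\eta_k=s_k-s_{k+1},\qquad a_{k+1}=\eta_ka_k/(200d^{3/2}),\\
L_k=L^{\kappa^k},\qquad R_k=a_kL_k .
\end{gather*}
Let $\chi_k\le2/L_k$ be a continuous probability density supported in $[L_k,2L_k]$. Let $f$ be smooth and nondecreasing, with $f=0$ on $[0,1]$ and $f=1$ on $[2,\infty)$. Take
\[
W(\xi,t)=-\theta'\chi_0(t)\Theta(|\xi|/t)-\sum_{k\ge1}L_k^{-\beta}\chi_k(t)f(|\xi|/R_k).
\]
Since $a_k\ge e^{-C(k+1)^2}$, the hypotheses hold for large $L$, and $\int(1+t)w_1$ is bounded uniformly in $L$. Put
\[
S_k=\frac1n\int\chi_k(t)\int_0^{n-t}1\{|X_{s,s+t}|>R_k\}\,ds\,dt .
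\]
We show by induction on $k$ that $\mu_n(S_k<s_k)$ is exponentially small in $n$. By Lemma~\ref{lem:basic}(c), \eqref{eq:exp} and Cauchy--Schwarz, the same then holds under $\nu$. Stationarity gives $\int\chi_k(t)\nu(|X_{0t}|>R_k)\,dt\ge s_0/2$. As $R_k=L_k^{1-o(1)}$, this proves the theorem.

For $k=0$, Jensen's inequality for a Brownian motion with unit drift gives $Z_n(0)\ge e^{c_0n}$ when $L$ and $n$ are large. On $\{S_0<s_0\}$ we have $-H_{[0,n]}\le c_0n/2$, and the claim follows.

For the step from $k$ to $k+1$, put $A=R_k/(4\sqrt d)$ and $\eta=\eta_k$. By Lemma~\ref{lem:basic}(a), outside an exponentially unlikely event,
\begin{equation}\label{eq:reg}
\sum_io_i\le Cn,\qquad\sum_io_i1\{o_i>\log A\}\le n/A .
\end{equation}
Consider a path which satisfies \eqref{eq:reg}, $S_k\ge s_k$ and $S_{k+1}<s_{k+1}$. We unfold it in the manner of Hammersley and Welsh \cite{HW}.

\emph{Unfolding.} Treat each coordinate separately, and let $y$ be its linear interpolation between integer times. Wait until $y$ is $A$ below its running maximum, and place a \emph{fold} at an integer time where that maximum was attained. Starting from the fold, do the same with $-y$, and continue alternately up to time $n$. Each fold is an extremum of $y$ over both adjacent segments. The values at consecutive folds differ by at least $A$, so there are at most $Cn/A$ folds. Reflect the increments of the coordinate on the descending segments, and call the new path $\tilde x$. The corresponding interpolation satisfies
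\begin{equation}\label{eq:unfold}
|\tilde y_t-\tilde y_s|\ge|y_t-y_s|,\qquad\tilde y_t-\tilde y_s\ge-A\qquad(s<t).
\end{equation}
Hence $|\tilde X_{st}|\ge|X_{st}|-2o_{\lfloor s\rfloor}-2o_{\lfloor t\rfloor}$, while $|\tilde X_{st}|=|X_{st}|$ if $(s,t)$ contains no fold. Each term of $W$ is nonincreasing in $|\xi|$. By \eqref{eq:reg} and (H2$'$), the terms other than the $(k+1)$st therefore raise the energy by at most $Cn\log A/A$.

\emph{The gain.} Among windows of a given length, those with an endpoint in a block where $o_i>\log A$ have measure at most $2n/A$. For the others, interpolation changes the increment by at most $2\log A$. Call a window \emph{fast} if some interpolated coordinate changes by at least $3A$ over it. For some $t\in[L_k,2L_k]$, the left endpoints of the fast windows of length $t$ form a set $E$ with $|E|\ge n(s_k-2/A)$.

Let $T\in[L_{k+1},2L_{k+1}]$. The windows $J$ of length $T$ with $|E\cap J|\ge\eta T/4$ have measure at least $|E|-2T-\eta n/4$. Each of them contains $m\ge\eta L_{k+1}/(16dL_k)$ disjoint windows which are fast in the same coordinate. By \eqref{eq:unfold}, that unfolded coordinate increases over $J$ by at least $3Am-A(m+1)\ge Am\ge3R_{k+1}$. So $|\tilde X_J|\ge2R_{k+1}$ on a set of windows of measure at least $n(s_k-\eta/2)$. As $S_{k+1}<s_k-\eta$, the $(k+1)$st term lowers the energy by at least $n\eta L_{k+1}^{-\beta}/2$.

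There are at most $e^{Cn\log A/A}$ sets of folds, and for each of them the reflection preserves $\mu$. The paths under consideration thus have probability at most
\[
\exp\big(Cn\log A/A-n\eta L_k^{-\kappa\beta}/2\big).
\]
Since $\kappa\beta<1$, one choice of a large $L$ makes this exponentially small for every $k$.
\end{proof}

\subsection{The exponent 4 in one dimension}
\begin{theorem}\label{th:FS}
For $d=1$ there is an even potential satisfying \textup{(H1)}, and \textup{(H4)} with $\alpha=4$, which has more than one Gibbs measure.
\end{theorem}
\begin{proof}
We adapt the contour argument of Fr\"ohlich and Spencer \cite{FS}. For a large $b$ put $y=x/b$, $y_{st}=y_t-y_s$, and
\[
W(\xi,t)=-b^2\chi(t)f_0\Big(\frac\xi{bt}\Big)+80\,\vartheta(t)\,t^{-2}f_1\Big(\frac\xi{bt}\Big).
\]
Here $\chi$ is a continuous probability density supported in $[1/2,1]$. The function $\vartheta\ge0$ is continuous, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. The functions $f_0,f_1\ge0$ are smooth, even and compactly supported. We require $f_0(u)\le|u|$, with equality for $1/2\le|u|\le2$. We also require $f_1=1$ on $[-1/4,1/4]$ and $f_1=0$ off $(-1/2,1/2)$.

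A block is \emph{$\sigma$-straight}, $\sigma=\pm1$, if $\sup|y_{st}-\sigma(t-s)|<1/10$ on it. It is \emph{good} if it and its two neighbors are straight with the same sign, and \emph{bad} otherwise. Let $\nu_n$ be the kernel on $[-n-3,n+3]$ with boundary condition $y_t=t$, conditioned on all blocks outside $[-n,n]$ being $+$-straight. As in Lemma~\ref{lem:basic}(b), its limit points are Gibbs measures. By reflection symmetry it suffices to show that $[0,1]$ is $+$-straight with $\nu_n$-probability at least $3/4$.

\emph{Contours.} Give each bad block the mass $1+\osc y$. Let $D$ be the union of the integer intervals $I$ of mass at least $|I|/10$. A component $I$ of $D$ has mass between $|I|/20$ and $(|I|+1)/10$. In particular the oscillations of $y$ on its blocks add up to at most $2|I|$. Each gap of $D$ consists of good blocks of one sign.

Call the convex hull $J$ of some consecutive components \emph{removable} if the signs on its two sides agree, and its distance from the other components exceeds $M|J|^{3/2}$. Here $M$ is a large fixed constant. Choose a shortest removable $J$, delete its components, and give all of $J$ the surrounding sign $\sigma_J$. Repeat with the remaining components. The hull of all of them is always removable, so the procedure ends with the sign $+$ everywhere. Outside $[-n,n]$ the sign is never $-$, so $\sigma_J=+$ whenever $J\not\subset[-n,n]$.

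If $[0,1]$ is not $+$-straight, it lies in some removed interval $J$. Let $\Gamma$ be the union of the components deleted with $J$, and let $\sigma$ be the signs on the gaps of $\Gamma$ just before that step. Let $N(r)$ be the least number of intervals of length at most $r$ which cover $\Gamma$, and put $S=\int_1^{|J|}N(r)\,dr/r$. We claim that, for large $b$,
\begin{equation}\label{eq:peierls}
\nu_n\big((\Gamma,\sigma)\text{ occurs}\big)\le e^{-cb^2|\Gamma|-2S}.
\end{equation}
If $g_i\ge0$ are the distances between consecutive blocks of $\Gamma$, then $e^S\ge|J|\prod(g_i\vee1)$. Each shape of $\Gamma$ has $|J|$ admissible positions. So the sum of \eqref{eq:peierls} is at most $\sum_{m\ge1}2^{m+1}3^{m-1}e^{-cb^2m}$, which is below $1/4$ for large $b$.

To prove \eqref{eq:peierls} we compare $y$ with modified paths $\tilde y$. Reflect the increments on the gaps of $\Gamma$ where $\sigma\ne\sigma_J$. Then replace the blocks of $\Gamma'=\Gamma\cap[-n-3,n+3]$ by arbitrary $\sigma_J$-straight ones. The reflection preserves $\mu$, and $\tilde y$ satisfies the conditioning in $\nu_n$.

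\emph{Long-range energy.} The intervals removed before $J$ with length in $[2^k,2^{k+1})$ are at distance at least $M2^{3k/2}$ from each other and from $\Gamma$. So the earlier removed intervals which meet a window of length $t$ meeting $\Gamma$ have total length at most $7t/M$. If $t\le M|J|^{3/2}$, the remaining blocks of the window outside $\Gamma$ are $\sigma$-straight.

For $1\le t\le M|J|^{3/2}$, the increment of $\tilde y$ over such a window is therefore at least $t/2$ in modulus, and its long-range energy vanishes. Windows which miss $\Gamma$ keep their energy. On the longer windows the increment changes by at most $4|J|$, so their total energy changes by at most $C|J|\int_{|J|}^\infty t^{-2}dt\le C$.

Next we bound the energy of $y$ from below. For $1\le r<|J|$ put $t=Mr^{3/2}$. Cover $\Gamma$ by $N(r)$ nonoverlapping intervals of length at most $r$ with endpoints in $\Gamma$. Let $O(r)$ of them be \emph{isolated}, that is, farther than $t$ from all the others. The rest can be grouped in twos and threes, each group spanning at most $5t$. Thus $N(5t)\le N(r)/2+O(r)$. Integrating against $dr/r$ and using $N\le|\Gamma|$, we obtain
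\[
\int_1^{|J|}O(r)\frac{dr}r\ge\frac23\big(S-|\Gamma|\log5M\big)-\frac S2\ge\frac S6-C|\Gamma| .
\]
An isolated interval has opposite signs on its two sides, since $J$ was a shortest removable interval. Consider a window of length $t$ whose midpoint is within $t/20$ of the left endpoint of an isolated interval. Over it, $y$ changes by at most $t/5+Ct/M\le t/4$. These windows carry an energy at least $80\int t^{-2}(t/10)O(r)\,dt=12\int O(r)\,dr/r$. In total, passing to $\tilde y$ lowers the long-range energy by at least $2S-C|\Gamma|$.

\emph{Short-range energy.} Let $f_*(u)=f_0(u)/u\in[-1,1]$, with $f_*(0)=0$. Up to a constant, the short-range energy is $-b^2\sum_ie_i$, where
\[
e_i=\int_i^{i+1}\varphi\,dy,\qquad\varphi(u)=\int\frac{\chi(t)}t\int_{u-t}^uf_*(y_{s,s+t}/t)\,ds\,dt .
\]
The function $\varphi$ is $4$-Lipschitz with $|\varphi|\le1$, and on a good block it equals the sign. The term $e_i$ depends on three blocks and is even. So it is unchanged for blocks outside $\Gamma'$. The integral of $e^{b^2\sum e_i}$ over the new straight blocks of $\Gamma'$ is at least $(e^{b^2/2}/2)^{|\Gamma'|}$.

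Let $P$ be one block or a pair of adjacent blocks. Let $\|y\|_P$ be the supremum of $\int_P\varphi\,dy$ over $4$-Lipschitz $\varphi$ with $|\varphi|\le1$; this is a continuous seminorm. Put $m_P=1+\osc_Py$ if $P$ is a pair whose blocks are not straight with a common sign, and $m_P=0$ otherwise. We have
\[
\|y\|_P-\frac12\int_P\dot y^2=\frac12\sup_\varphi\int_P\big[\varphi^2-(\dot y-\varphi)^2\big].
\]
This is at most $|P|/2$, and it approaches $|P|/2$ only if $\dot y$ approaches one of the constants $\pm1$ in $L^2$. It also tends to $-\infty$ quadratically in $\|\dot y\|_{L^2}$. So it remains at most $|P|/2$ after adding $c_1m_P$, for some $c_1>0$. The functional $\|y\|_P+c_1m_P$ is upper semicontinuous with linear growth. Schilder's theorem and Varadhan's upper bound \cite{DZ} give
\[
\mu\big(e^{b^2(\|y\|_P+c_1m_P)}\big)\le e^{b^2(|P|/2+o(1))}\qquad(b\to\infty).
\]
Every bad block of $\Gamma$ lies in a pair $P\subset\Gamma'$ with $m_P$ at least its mass. So one of the two pairings of the blocks has $\sum m_P\ge|\Gamma|/80$. The integral of $e^{b^2\sum e_i}$ over the original blocks of $\Gamma'$ is therefore at most $\exp(b^2|\Gamma'|/2-cb^2|\Gamma|)$.

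Combine these bounds for fixed increments outside $\Gamma'$, and then integrate over those increments. This gives \eqref{eq:peierls} for large $b$.
\end{proof}

\begin{remark}
By Thm.~\ref{th:crit} and Prop.~\ref{prop:TI}, the potential of Thm.~\ref{th:FS} has Gibbs measures with nonzero velocity. Letting it act on a single coordinate shows that radial symmetry cannot be dropped from Thm.~\ref{th:main}(b) in any dimension. We do not treat the case of equality in Thm.~\ref{th:main}(c).
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACCN} M. Aizenman, J. T. Chayes, L. Chayes, C. M. Newman, Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models, \emph{J. Stat. Phys.} 50 (1988).
\bibitem{BE} B. von Bahr, C.-G. Esseen, Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$, \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{vdB} J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, \emph{Comm. Math. Phys.} 152 (1993).
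\bibitem{BP} V. Betz, S. Polzer, A functional central limit theorem for Polaron path measures, \emph{Comm. Pure Appl. Math.} 75 (2022).
\bibitem{BSS} V. Betz, T. Schmidt, M. Sellke, Sub-diffusive regimes for long range self-interacting path measures, arXiv:2511.09472.
\bibitem{BS} V. Betz, H. Spohn, A central limit theorem for Gibbs measures relative to Brownian motion, \emph{Probab. Theory Related Fields} 131 (2005).
\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, \emph{J. Funct. Anal.} 22 (1976).
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{Dy} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969).
\bibitem{FVV} M. Fannes, P. Vanheuverzwijn, A. Verbeure, Energy-entropy inequalities for classical lattice systems, \emph{J. Stat. Phys.} 29 (1982).
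\bibitem{FP} J. Fr\"ohlich, C. Pfister, On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems, \emph{Comm. Math. Phys.} 81 (1981).
\bibitem{FS} J. Fr\"ohlich, T. Spencer, The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy, \emph{Comm. Math. Phys.} 84 (1982).
\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.
\bibitem{Gu} M. Gubinelli, Gibbs measures for self-interacting Wiener paths, \emph{Markov Process. Related Fields} 12 (2006); arXiv:math-ph/0511068.
\bibitem{HW} J. M. Hammersley, D. J. A. Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math.} 13 (1962).
\bibitem{Mu} C. Mukherjee, Central limit theorem for Gibbs measures on path spaces including long range and singular interactions and homogenization of the stochastic heat equation, \emph{Ann. Appl. Probab.} 32 (2022).
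\bibitem{MV} C. Mukherjee, S. R. S. Varadhan, Identification of the Polaron measure I: fixed coupling regime and the central limit theorem for large times, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{Po} S. Polzer, Lower bound on the energy-momentum relation of the polaron, arXiv:2607.05286.
\bibitem{PSS} A. Procacci, R. Sanchis, B. Scoppola, Diffusive-ballistic transition in random walks with long-range self-repulsion, arXiv:0712.0508.
\bibitem{Sh} L. A. Shepp, Covering the line with random intervals, \emph{Z. Wahrsch. Verw. Gebiete} 23 (1972).
\bibitem{Si} B. Simon, Absence of continuous symmetry breaking in a one-dimensional $n^{-2}$ model, \emph{J. Stat. Phys.} 26 (1981).
\end{thebibliography}
\end{document}
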